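\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}

\def\e{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Almost transitive renormings of subspaces of $L_p[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and let $X$ be a subspace of $L_p[0,1]$ which has an equivalent almost transitive norm. Then either $X$ is isomorphic to a Hilbert space or it contains $\ell_r(\ell_2)$ for some $r\neq2$. Moreover, the supremum of the Rademacher types of $X$ is attained. This gives a positive answer to a problem of Dilworth and Randrianantoanina for subspaces of $L_p$, $1\le p<2$, a case they left open. We also show that, for $p\neq2$, none of the spaces $\ell_p\oplus\ell_2$, $X_p$ and $\ell_p(\ell_2)$ has an equivalent almost transitive norm.
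\end{abstract}

\section{Introduction}

A norm on a Banach space is {\em transitive} if the group of surjective linear isometries has a single orbit on the unit sphere, and {\em almost transitive} if its orbits are dense in the sphere. The usual norm of $L_p=L_p[0,1]$, $1\le p<\infty$, is almost transitive. The isomorphic part of Mazur's rotation problem asks whether a separable space with a transitive norm has to be isomorphic to a Hilbert space; see the surveys \cite{BR} and \cite{CFR}. To exclude a given space as a counterexample one has to deal with all of its equivalent norms, and few ways of doing so are known.

Deville, Godefroy and Zizler \cite[p.~176]{DGZ} asked whether every superreflexive space has an equivalent almost transitive norm. Ferenczi and Rosendal \cite{FR} gave a hereditarily indecomposable counterexample. Dilworth and Randrianantoanina \cite{DR} then proved that no infinite dimensional subspace of $\ell_p$, $1\le p\ne2<\infty$, has such a norm. They deduced that an infinite dimensional subspace of $L_p$, $p>2$, which has one contains $\ell_2$, and they posed the following problem \cite[Problem 1.1]{DR}:

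\smallskip
\noindent{\em If all the subspaces of a Banach space $X$ have equivalent almost transitive norms, must $X$ be isomorphic to a Hilbert space?}
\smallskip

\noindent They answered it positively for subspaces of $L_p$ with $p>2$. For $1<p<2$ they showed that such an $X$ embeds into every $L_q$, $q<2$, and is saturated with copies of $\ell_2$. Their method produces block sequences with Hilbertian behaviour, and it does not exclude a space such as $\ell_p\oplus\ell_2$. Recently Wu \cite[Theorem 6.5]{W} proved that an asymptotically Hilbertian space with an equivalent almost transitive norm is isomorphic to a Hilbert space.

Our main result applies to all subspaces of $L_p$, $1<p<\infty$, and assumes nothing about their further subspaces. Write $p(X)$ for the supremum of the $q\le2$ such that $X$ has Rademacher type $q$.

\begin{thm}\label{thm:main}
Let $1<p\neq2<\infty$ and let $X$ be a subspace of $L_p$ which has an equivalent almost transitive norm and is not isomorphic to a Hilbert space.
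\begin{enumerate}
\item[(i)] If $p<2$ and $r=p(X)$, then $r<2$, $X$ has type $r$, and $X$ contains a subspace isomorphic to $\ell_r(\ell_2)$.
\item[(ii)] If $p>2$, then $X$ contains a subspace which is isomorphic to $\ell_p(\ell_2)$ and complemented in $L_p$.
\end{enumerate}
\end{thm}

Every $r\in[p,2)$ occurs in (i), since $L_r$ embeds into $L_p$.

\begin{cor}\label{cor:her}
Let $X$ be a subspace of $L_p$, $1\le p<\infty$. If every subspace of $X$ has an equivalent almost transitive norm, then $X$ is isomorphic to a Hilbert space.
\end{cor}

The space $\ell_p(\ell_2)$ itself is excluded by a different argument.

\begin{thm}\label{thm:sums}
Let $2<p<\infty$ and let $Y_1,Y_2,\dots$ be nonzero Banach spaces such that $Y_k$ has cotype $q_k<p$ for each $k$. Then $(\sum_{k=1}^\infty Y_k)_{\ell_p}$ has no equivalent almost transitive norm.
\end{thm}

Recall Rosenthal's spaces $X_p$ and $B_p$ \cite{R1}. For $p>2$, $X_p$ is a non-Hilbertian subspace of $\ell_p\oplus\ell_2$, and $B_p$ is an $\ell_p$ sum of spaces isomorphic to $\ell_2$. For $p<2$ they are defined by duality.

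\begin{cor}\label{cor:classical}
For $1<p\ne2<\infty$, none of $\ell_p\oplus\ell_2$, $X_p$, $\ell_p(\ell_2)$ and $B_p$ has an equivalent almost transitive norm.
\end{cor}

Thus, of the five spaces $\ell_2$, $\ell_p$, $\ell_p\oplus\ell_2$, $\ell_p(\ell_2)$ and $L_p$, exactly the first and the last have such a norm. We do not solve Mazur's problem, nor the problem of \cite{DR} for general Banach spaces.

To prove Theorem \ref{thm:main} we find a weakly null sequence whose images under a countable group of isometries all have convergent square functions. This uses a convex block argument from \cite{DJS} and \cite{LS}. The main new ingredient is Lemma \ref{lm:transfer}, by means of which a failure of type or cotype anywhere in $X$ is reproduced on the images of this one sequence.

\section{Preliminaries}

Spaces are real and subspaces are closed. Standard facts on block bases, small perturbations, type and cotype can be found in \cite{AK}. We shall also use the following results.

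\begin{enumerate}
\item[(A)] \cite{KP} A subspace of $L_p$, $2<p<\infty$, is isomorphic to a Hilbert space or contains $\ell_p$. A non-reflexive subspace of $L_1$ contains $\ell_1$.
\item[(B)] \cite{R2} A reflexive subspace of $L_1$ embeds into $L_p$ for some $1<p<2$.
\item[(C)] \cite{GL} An infinite dimensional subspace $E$ of $L_1$ contains a subspace isomorphic to $\ell_{p(E)}$. This applies to subspaces of $L_p$, $1<p<2$, because $L_p$ embeds into $L_1$.
\item[(D)] \cite{Kw} A space of type 2 and cotype 2 is isomorphic to a Hilbert space.
\item[(E)] \cite{St} If $\varphi$ is a bounded continuous function on the closed unit ball of a reflexive space $X$, then $\varphi+x^*$ attains its maximum on the ball for some $x^*\in X^*$.
\item[(F)] \cite[Lemma A1.1]{DS} If $U_n$ are non-negative measurable functions on a probability space, then there are $V_k\in{\rm conv}\{U_n:n\ge k\}$ which converge almost everywhere to a function with values in $[0,\infty]$.
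\end{enumerate}

Let $1<p<\infty$ and let $\{h_j\}$ be the Haar system. For $f=\sum a_jh_j\in L_p$ put $S^2(f)=\sum a_j^2h_j^2$. For non-negative $u,v\in L_{p/2}$ put
\[
d(u,v)=\|u^{1/2}-v^{1/2}\|_p,\qquad [u]=d(u,0)=\Big(\int u^{p/2}\Big)^{1/p}.
\]
Convergence in $L_{p/2}$ implies convergence in the metric $d$. By the unconditionality of the Haar system,
\[
\|f\|=[S^2(f)]
\]
is an equivalent norm on $L_p$, and this is the norm we work with. The triangle inequality in $\ell_2$, applied pointwise, gives
\begin{equation}\label{eq:lip}
\begin{gathered}
d\big(S^2(f),S^2(f')\big)\le\|f-f'\|,\\
d\Big(\sum t_k^2u_k,\sum t_k^2v_k\Big)\le\sum|t_k|\,d(u_k,v_k).
\end{gathered}
\end{equation}
The map $S^2$ is additive on functions whose Haar expansions are disjoint. Hence, if $f_n\to0$ weakly,
\begin{equation}\label{eq:add}
\sup_{|t|\le1}\ d\big(S^2(f+tf_n),\,S^2(f)+t^2S^2(f_n)\big)\to0 .
\end{equation}
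The function $s\mapsto(a+s)^{p/2}-a^{p/2}$ is subadditive on $[0,\infty)$ for $p<2$ and superadditive for $p>2$. Integrating, we get
\begin{equation}\label{eq:sub}
\sum_{i=1}^m\big([u+v_i]^p-[u]^p\big)\ \ge\ \Big[u+\sum_{i=1}^mv_i\Big]^p-[u]^p\qquad\text{if } p<2,
\end{equation}
and the reverse inequality if $p>2$. Finally, Khinchine's inequality for vectors in $\ell_2$, again applied pointwise, gives
\begin{equation}\label{eq:khin}
\Big[\sum S^2(f_k)\Big]\approx\Big({\rm Ave}_\pm\Big\|\sum\pm f_k\Big\|^p\Big)^{1/p}
\end{equation}
with constants depending only on $p$.

From here through the proof of Theorem \ref{thm:main}, $X$ is an infinite dimensional subspace of $L_p$, $1<p\ne2<\infty$, and $\tn{\cdot}$ is an equivalent almost transitive norm on $X$. As $X$ is separable, there is a countable group $\Gamma$ of $\tn{\cdot}$-isometries whose orbits are dense in the $\tn{\cdot}$-sphere. By (\ref{eq:khin}) we can fix $D\ge1$ such that $D^{-1}\tn x\le\|x\|\le D\tn x$ on $X$ and
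\begin{equation}\label{eq:inv}
D^{-1}\Big[\sum S^2(x_k)\Big]\le\Big[\sum S^2(gx_k)\Big]\le D\Big[\sum S^2(x_k)\Big]
\end{equation}
for all $g\in\Gamma$ and all finite families $\{x_k\}$ in $X$. Also by (\ref{eq:khin}), $X$ has type $q$ if and only if there is a $C$ such that, for all such families,
\begin{equation}\label{eq:type}
\Big[\sum S^2(x_k)\Big]\le C\Big(\sum\tn{x_k}^q\Big)^{1/q}.
\end{equation}

\section{Copies of $\ell_2$ and their square functions}

We first need a copy of $\ell_2$ in $X$. For $p>2$ it is provided by \cite{DR}. For $p<2$ we take the vectors of \cite[Lemma 2.1]{DR} at a suitably chosen point. The idea of comparing an almost transitive norm with another norm at a point of contact goes back to Finet \cite{Fi}.

\begin{lm}\label{lm:l2}
$X$ contains a sequence equivalent to the unit vector basis of $\ell_2$.
\end{lm}

\begin{proof}
Let $p<2$. By (E) there is an $x^*\in X^*$ such that $\|x\|+x^*(x)$ attains its maximum $M$ over $\{\tn x\le1\}$, say at $z$. Clearly $M>0$. By homogeneity $\tn z=1$ and
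\[
\|x\|+x^*(x)\le M\tn x\quad(x\in X),\qquad \|z\|+x^*(z)=M .
\]

By Dvoretzky's theorem, for each $n$ there is an $(n+2)$-dimensional subspace $V$ of $X$ on which $\tn{\cdot}$ is $(1+1/n)$-equivalent to a Euclidean norm. Moving $V$ by an isometry, we may assume that it contains a vector $z'$ with $\tn{z-z'}<1/n$. The orthogonal complement of $z'$ in $V$ contains a vector $y_n$ with $\tn{y_n}=1$ whose first $n$ Haar coefficients vanish. Then $y_n\to0$ weakly and $\tn{z+ty_n}\to(1+t^2)^{1/2}$ uniformly for $|t|\le1$. Therefore
\[
\|z+ty_n\|\le M\tn{z+ty_n}-x^*(z)-tx^*(y_n)\le\|z\|+Mt^2/2+o(1),
\]
uniformly for $|t|\le 1$. By (\ref{eq:add}) there are a constant $C$ and numbers $0\le\e_n\to0$ with
\[
[S^2(z)+t^2S^2(y_n)]^p-[S^2(z)]^p\le Ct^2+\e_n\qquad(|t|\le1).
\]

Pass to a subsequence such that $\sum\e_n\le1$ and $\sum\|y_n-f_n\|\le1/(4D)$ for some block basis $\{f_n\}$ of the Haar system. Let $\{t_n\}$ be finitely supported with $\sum t_n^2=1$, and put $A=[\sum t_n^2S^2(y_n)]$. By (\ref{eq:sub}), $A^p\le\|z\|^p+C+1$. By the reverse Minkowski inequality in $L_{p/2}$, $A^2\ge\sum t_n^2\|y_n\|^2\ge D^{-2}$. By (\ref{eq:lip}), $\|\sum t_ny_n\|$ differs from $A$ by at most $1/(2D)$. So $\{y_n\}$ is equivalent to the unit vector basis of $\ell_2$.
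\end{proof}

Call a family $\lambda=\{\lambda_g\}_{g\in\Gamma}$ of non-negative functions in $L_{p/2}$ a {\em profile} if there is a weakly null sequence $\{y_n\}$ in $X$ such that
\[
d\big(S^2(gy_n),\lambda_g\big)\to0\qquad\text{for every } g\in\Gamma .
\]
We say that $\{y_n\}$ generates $\lambda$, and that $\lambda$ is {\em normalized} if one can take $\tn{y_n}=1$ for all $n$. Profiles play here the role that types play in \cite{KM}. We denote the unit of $\Gamma$ by $I$ and record three properties.

\begin{enumerate}
\item[(P1)] For $b\in\Gamma$, the family $(b\lambda)_g=\lambda_{gb}$ is a profile, generated by $\{by_n\}$. This defines an action of $\Gamma$ which is linear in $\lambda$.
\item[(P2)] Profiles are closed under sums and positive multiples. Indeed, let $\{y_n\}$ and $\{y_n'\}$ generate $\lambda$ and $\lambda'$. By (\ref{eq:lip}), (\ref{eq:add}) and the countability of $\Gamma$, the sequence $\{ty_n+y'_{m_n}\}$ generates $t^2\lambda+\lambda'$ if $m_n$ increases fast enough.
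\item[(P3)] A normalized profile satisfies $D^{-1}\le[\lambda_g]\le D$ for all $g$. A profile with $\lambda_I\neq0$ is of the form $\rho^2\lambda'$ with $\lambda'$ normalized and $\rho\ge[\lambda_I]/D$. To see this, pass to a subsequence along which $\tn{y_n}$ converges, and let $\rho$ be the limit.
\end{enumerate}

The next proof is the argument of \cite[Lemmas 1 and 2]{LS}, which comes from \cite{DJS}, carried out for all $g\in\Gamma$ at once.

\begin{lm}\label{lm:profile}
There is a normalized profile.
\end{lm}

\begin{proof}
Let $\{y_n\}$ be given by Lemma \ref{lm:l2} and write $\Gamma=\{g_1,g_2,\dots\}$. After passing to a subsequence, there are successive intervals of integers $J_n$ such that, for $j\le n$, the vector $g_jy_n$ is within $2^{-n}$ of the span of $\{h_i\}_{i\in J_n}$. By (\ref{eq:lip}), for $j\le k$ and finitely supported coefficients with $|\alpha_n|\le1$,
\begin{equation}\label{eq:blocks}
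d\Big(S^2\Big(g_j\sum_{n\ge k}\alpha_ny_n\Big),\ \sum_{n\ge k}\alpha_n^2S^2(g_jy_n)\Big)\le2^{2-k}.
\end{equation}

Give $\mathbb N\times[0,1]$ the probability measure $\mu=\sum_j2^{-j}\delta_j\otimes dt$, and put $U_n(j,t)=S^2(g_jy_n)(t)$. By (\ref{eq:khin}) and (\ref{eq:inv}), the convex hull $K$ of $\{U_n\}$ is bounded in $L_{p/2}(\mu)$. We claim that some $V_k\in{\rm conv}\{U_n:n\ge k\}$ converge in $L_{p/2}(\mu)$.

For $p>2$ this follows from reflexivity and Mazur's lemma. For $p<2$ the set $\{U^{p/2}:U\in K\}$ is equi-integrable. Otherwise there would be $\delta>0$, functions $W_i\in K$ and disjoint sets $A_i$ with $\int_{A_i}W_i^{p/2}d\mu\ge\delta$, and then
\[
\int\Big(\frac1n\sum_{i=1}^nW_i\Big)^{p/2}d\mu\ge\delta n^{1-p/2}\to\infty .
\]
The claim now follows from (F), Fatou's lemma and Vitali's theorem.

Write $V_k=\sum_{n\ge k}\alpha_{k,n}^2U_n$ with $\sum_n\alpha_{k,n}^2=1$, and let $w_k=\sum_{n\ge k}\alpha_{k,n}y_n$. The sequence $\{w_k\}$ is weakly null and bounded away from zero. By (\ref{eq:blocks}) it generates a profile, which we normalize using (P3).
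\end{proof}

Given a normalized profile $\lambda$, let $E_\lambda$ be the space with the 1-unconditional basis $\{e_{b,n}\}_{b\in\Gamma,\,n\in\mathbb N}$ and the norm
\[
\Big\|\sum t_{b,n}e_{b,n}\Big\|_{E_\lambda}=\Big[\sum t_{b,n}^2\lambda_b\Big].
\]

\begin{lm}\label{lm:E}
$E_\lambda$ is isomorphic to a subspace of $X$. If $E_\lambda$ contains $\ell_r$, $1<r<\infty$, then it contains $\ell_r(\ell_2)$.
\end{lm}

\begin{proof}
Let $\{y_n\}$ generate $\lambda$, enumerate $\Gamma\times\mathbb N$ as $\{(b_j,n_j)\}_j$, and take $\e_j>0$ with $\sum\e_j\le1/(2D)$. Choose inductively vectors $x_j=b_jy_{m_j}$ and successive Haar blocks $f_j$ with
\[
\|x_j-f_j\|+d\big(S^2(f_j),\lambda_{b_j}\big)<\e_j .
\]
By (\ref{eq:lip}) and (P3),
\[
\Big|\,\Big\|\sum t_jx_j\Big\|-\Big[\sum t_j^2\lambda_{b_j}\Big]\Big|\le\frac{\max|t_j|}{2D}\le\frac12\Big[\sum t_j^2\lambda_{b_j}\Big].
\]
This proves the first statement.

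If $E_\lambda$ contains $\ell_r$, then it contains vectors $w_j=\sum t^j_{b,n}e_{b,n}$ with finite disjoint supports which are equivalent to the unit vector basis of $\ell_r$. Put $v_j=\sum(t^j_{b,n})^2\lambda_b$. Shifting the index $n$, we get copies $w_{i,j}$, $i=1,2,\dots$, of each $w_j$, all with disjoint supports. Then
\[
\Big\|\sum_{i,j}a_{i,j}w_{i,j}\Big\|_{E_\lambda}=\Big[\sum_j\Big(\sum_ia_{i,j}^2\Big)v_j\Big]\approx\Big(\sum_j\Big(\sum_ia_{i,j}^2\Big)^{r/2}\Big)^{1/r}.\qedhere
\]
\end{proof}

\section{Proof of the main result}

We have to show that $E_\lambda$ is not much closer to a Hilbert space than $X$ is. Almost transitivity lets us move any one vector close to a multiple of a far out term of a generating sequence. It gives no control on what happens meanwhile to the other vectors. We get around this by composing many isometries and making two series of choices in opposite orders. In the next lemma the isometries are chosen from step $N$ down to step $1$. In its applications the indices $i_k$ are chosen from step $1$ up to step $N$.

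\begin{lm}\label{lm:transfer}
Let $\lambda$ be a normalized profile, let $x_1,\dots,x_m\in X$ be nonzero, and let $N\in\mathbb N$ and $\e>0$. There are elements $c(i_1,\dots,i_{k-1})\in\Gamma$, defined for $1\le k\le N$ and $i_1,\dots,i_{k-1}\in\{1,\dots,m\}$, with the following property. For every $n\le N$ and every $i_1,\dots,i_n\in\{1,\dots,m\}$ there are $b_1,\dots,b_n\in\Gamma$ such that
\[
D^{-1}[u_n]-\e\le\Big[\sum_{k=1}^n\tn{x_{i_k}}^2\lambda_{b_k}\Big]\le D[u_n]+\e ,
\]
where
\begin{equation}\label{eq:un}
u_n=\sum_{k=1}^nS^2\big(c(i_1,\dots,i_{k-1})\,x_{i_k}\big).
\end{equation}
\end{lm}

\begin{proof}
Fix a sequence of $\tn{\cdot}$-unit vectors generating $\lambda$, and a small $\delta>0$. We define finite sets $B_N,B_{N-1},\dots,B_0\subset\Gamma$, starting with $B_N=\{I\}$. Given $B_k$, $k\ge1$, choose a term $y^{(k)}$ of the generating sequence such that
\[
d\big(S^2(by^{(k)}),\lambda_b\big)<\delta\qquad\text{for all } b\in B_k .
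\]
Then choose $a_{k,1},\dots,a_{k,m}\in\Gamma$ with
\[
\tn{\,a_{k,i}x_i-\tn{x_i}\,y^{(k)}}<\delta ,
\]
and put $B_{k-1}=\{ba_{k,i}:b\in B_k,\ 1\le i\le m\}$. When all this is done, set
\[
c(i_1,\dots,i_{k-1})=(a_{k-1,i_{k-1}}\cdots a_{1,i_1})^{-1},
\]
the empty product being $I$.

Given $i_1,\dots,i_n$, put $i_{n+1}=\dots=i_N=1$ and
\[
b_k=a_{N,i_N}\cdots a_{k+1,i_{k+1}}\in B_k,\qquad 0\le k\le N .
\]
Write $z_k=c(i_1,\dots,i_{k-1})x_{i_k}$. Then $b_0z_k=b_ka_{k,i_k}x_{i_k}$, and so by (\ref{eq:lip})
\[
d\big(S^2(b_0z_k),\ \tn{x_{i_k}}^2\lambda_{b_k}\big)\le(D+\tn{x_{i_k}})\,\delta .
\]
If $N(D+\max_i\tn{x_i})\delta\le\e$, it follows that $[\sum_{k\le n}\tn{x_{i_k}}^2\lambda_{b_k}]$ is within $\e$ of $[\sum_{k\le n}S^2(b_0z_k)]$. The same element $b_0$ acts here on all the $z_k$, so (\ref{eq:inv}) shows that the last quantity lies between $D^{-1}[u_n]$ and $D[u_n]$.
\end{proof}

\begin{lm}\label{lm:type}
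Let $1<p<2$ and $1<q\le2$. Let $\lambda$ be a normalized profile and let $x_1,\dots,x_m\in X$ be nonzero vectors with $[\sum S^2(x_i)]=2D$. Then there are $b_1,\dots,b_n\in\Gamma$ and $t_1,\dots,t_n>0$ such that
\[
\sum_{k=1}^nt_k^q\le2\sum_{i=1}^m\tn{x_i}^q\qquad\text{and}\qquad\Big[\sum_{k=1}^nt_k^2\lambda_{b_k}\Big]\ge\frac1{2D}.
\]
\end{lm}

\begin{proof}
Put $\omega_i=\tn{x_i}^q/\sum_j\tn{x_j}^q$. Apply Lemma \ref{lm:transfer} with $N\ge1/\min_i\omega_i$ and $\e=1/(2D)$. We choose $i_1,i_2,\dots$ one after the other. Let $u_0=0$ and let $u_k$ be as in (\ref{eq:un}).

Suppose that $k\le N$, that $i_1,\dots,i_{k-1}$ have been chosen and that $[u_{k-1}]<1$. Put $v_i=S^2(c(i_1,\dots,i_{k-1})x_i)$. By (\ref{eq:inv}), $[\sum_iv_i]\ge2$, so (\ref{eq:sub}) gives
\[
\sum_{i=1}^m\big([u_{k-1}+v_i]^p-[u_{k-1}]^p\big)\ge2^p-1\ge1=\sum_{i=1}^m\omega_i .
\]
Hence we can choose $i_k$ with $[u_k]^p-[u_{k-1}]^p\ge\omega_{i_k}$.

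Stop at the first $n$ for which $[u_n]\ge1$. By the choice of $N$ this happens for some $n\le N$. We have
\[
\sum_{k=1}^n\omega_{i_k}\le[u_{n-1}]^p+\omega_{i_n}\le2 .
\]
Take $t_k=\tn{x_{i_k}}$ and the $b_k$ given by Lemma \ref{lm:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a normalized profile $\lambda$, using Lemma \ref{lm:profile}.

\medskip
\noindent{\bf Case 1} ($1<p<2$). Let $r=p(X)$, so that $p\le r\le2$. Assume that $X$ does not have type $r$. By (\ref{eq:type}) there are nonzero $x_1,\dots,x_m\in X$ with
\[
\Big[\sum S^2(x_i)\Big]=2D\qquad\text{and}\qquad\sum\tn{x_i}^r<\frac1{16D^4}.
\]
Fix $1<q<r$ so close to $r$ that also $\sum\tn{x_i}^q<1/(16D^4)$.

Let $\nu$ be any normalized profile, and let $b_k$ and $t_k$ be given for $\nu$ by Lemma \ref{lm:type}. By (P1)--(P3), $\sum t_k^2\,b_k\nu=\rho^2\nu'$, where $\nu'$ is a normalized profile and $\rho\ge1/(2D^2)$. With $s_k=t_k/\rho$ we get
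\[
\nu'=\sum s_k^2\,b_k\nu,\qquad \sum s_k^q\le4D^4\cdot\frac{2}{16D^4}=\frac12 .
\]
Start from $\lambda$ and repeat this step $j$ times. The result is a normalized profile $\lambda^{(j)}$ which is a finite sum
\[
\lambda^{(j)}=\sum_l\sigma_l^2\,g_l\lambda,\qquad g_l\in\Gamma,\quad \sigma_l>0,\quad\sum_l\sigma_l^q\le2^{-j}.
\]
But $X$ has type $q$. If $\{y_n\}$ generates $\lambda$ and $\tn{y_n}=1$, then (\ref{eq:type}) gives
\[
D^{-1}\le[\lambda^{(j)}_I]=\lim_n\Big[\sum_lS^2(\sigma_lg_ly_n)\Big]\le C\,2^{-j/q},
\]
which fails for large $j$. So $X$ has type $r$. Since $X$ has cotype 2 and is not isomorphic to a Hilbert space, (D) shows that $r<2$.

Next, suppose that $E_\lambda$ has type $q$ for some $1<q\le2$. Let $x_1,\dots,x_m$ be any nonzero vectors in $X$ with $[\sum S^2(x_i)]=2D$. By Lemma \ref{lm:type}, (P3) and the unconditionality of the basis of $E_\lambda$,
\[
\frac1{2D}\le\Big\|\sum_kt_ke_{b_k,k}\Big\|_{E_\lambda}\le C'\Big(\sum_kt_k^q\Big)^{1/q}\le2C'\Big(\sum_i\tn{x_i}^q\Big)^{1/q},
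\]
where $C'$ does not depend on the $x_i$. By homogeneity $X$ has type $q$. As $E_\lambda$ embeds into $X$, we conclude that $p(E_\lambda)=r$. By (C), $E_\lambda$ contains $\ell_r$, and by Lemma \ref{lm:E}, $X$ contains $\ell_r(\ell_2)$.

\medskip
\noindent{\bf Case 2} ($2<p<\infty$). By (A), $X$ contains $\ell_p$. So there is a constant $C_0$ such that, for every $m$, there are $x_1,\dots,x_m\in X$ with $\tn{x_i}=m^{-1/p}$ and $[\sum S^2(x_i)]\le C_0$. Put $C_1=(1+DC_0)^p$. Given $N$, take $m=\lceil C_1N\rceil$ and apply Lemma \ref{lm:transfer} with $\e=1$.

We choose $i_1,\dots,i_N$ so that $[u_k]^p\le k/N$ for all $k$. Suppose that $i_1,\dots,i_{k-1}$ have been chosen, and put $v_i=S^2(c(i_1,\dots,i_{k-1})x_i)$. By the reverse of (\ref{eq:sub}), together with (\ref{eq:lip}) and (\ref{eq:inv}),
\[
\sum_{i=1}^m\big([u_{k-1}+v_i]^p-[u_{k-1}]^p\big)\le\Big([u_{k-1}]+\Big[\sum_{i=1}^mv_i\Big]\Big)^p\le C_1 .
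\]
One of the $m$ terms on the left is at most $1/N$, and we let $i_k$ be its index.

At the end $[u_N]\le1$, so there are $b_1,\dots,b_N\in\Gamma$ such that, for all choices of signs,
\[
\Big\|\sum_{k=1}^N\pm e_{b_k,k}\Big\|_{E_\lambda}\le(D+1)\lceil C_1N\rceil^{1/p}.
\]
Each $e_{b_k,k}$ has norm at least $1/D$ and $N$ is arbitrary, so $E_\lambda$ is not isomorphic to a Hilbert space. It embeds into $L_p$, so by (A) it contains $\ell_p$. By Lemma \ref{lm:E}, $X$ contains $\ell_p(\ell_2)$. Finally, every copy of $\ell_p(\ell_2)$ in $L_p$ contains a further copy which is complemented in $L_p$; see \cite{HOS} or \cite[Theorem 1]{LS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:her}]
The case $p=2$ is trivial. By \cite{DR}, $\ell_r$ has no equivalent almost transitive norm for $1\le r\ne2<\infty$, so $X$ contains none of these spaces. If $p=1$, then (A) and (B) show that $X$ embeds into $L_q$ for some $1<q<2$. So we may assume that $p>1$, and Theorem \ref{thm:main} applies.
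\end{proof}

\section{Sums in the sense of $\ell_p$}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $Z=(\sum Y_k)_{\ell_p}$ with its natural norm $\|\cdot\|$, and assume that $\tn{\cdot}$ is an equivalent almost transitive norm. Scale it so that $\sup_{\|x\|=1}\tn x=1$, and take $D$ with $\tn x\le\|x\|\le D\tn x$. Every $\tn{\cdot}$-isometry then has $\|\cdot\|$-norm at most $D$.

Fix $0<t<1/2$ with $3D^2t^{p/2-1}\le1/2$. Choose $z$, supported on finitely many summands $Y_1,\dots,Y_n$, with $\|z\|=1$ and $\tn z\ge1-t^p$. Let $P$ be the natural projection onto $Y_1\oplus\dots\oplus Y_n$. Its range has cotype $q$ for some $q<p$, say with constant $C_q$. For $y\in\ker P$ with $\|y\|=t$ we have
\begin{equation}\label{eq:flat}
\tn{z\pm y}^2\le(1+t^p)^{2/p}\le1+t^p .
\end{equation}

Choose $e_k\in Y_k$ and $e_k^*\in Y_k^*$ of norm one with $e_k^*(e_k)=1$. For $N\in\mathbb N$ define $T:Z\to\ell_2^N$ by
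\[
Tx=N^{1/p-1/2}\big(e_k^*(x)\big)_{k=1}^N .
\]
By H\"older's inequality $\|Tx\|_2\le\|x\|$, so the norm $\kappa$ of $T$ with respect to $\tn{\cdot}$ is at most $D$. By almost transitivity there is an isometry $g$ with $\|Tgz\|_2\ge\kappa(1-2t^p)$. The parallelogram law and (\ref{eq:flat}) give, for $y$ as above,
\[
\|Tgy\|_2^2\le\kappa^2(1+t^p)-\kappa^2(1-2t^p)^2\le5\kappa^2t^p .
\]
Thus $\|Tgy\|_2\le3Dt^{p/2-1}\|y\|$ for all $y\in\ker P$. With $R=gPg^{-1}$ we get
\[
\|Tx-TRx\|_2=\|Tg(I-P)g^{-1}x\|_2\le\|x\|/2\qquad(x\in Z).
\]

Apply this to $x=N^{-1/p}\sum_{k=1}^N\theta_ke_k$, where $\theta_k=\pm1$. Since $\|x\|=\|Tx\|_2=1$,
\[
\frac12\le\langle TRx,Tx\rangle=\frac1N\sum_{j,k=1}^N\theta_j\theta_k\,e_k^*(Re_j).
\]
Average over the signs, and then use H\"older's inequality and the cotype of the range of $P$. This gives
\begin{align*}
\frac N2\le\sum_{k=1}^Ne_k^*(Re_k)&\le DN^{1-1/q}\Big(\sum_{k=1}^N\|Pg^{-1}e_k\|^q\Big)^{1/q}\\
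&\le DC_qN^{1-1/q}\max_\pm\Big\|Pg^{-1}\sum_{k=1}^N\pm e_k\Big\|\le D^2C_qN^{1-1/q+1/p}.
\end{align*}
The numbers $D$, $q$ and $C_q$ were fixed before $N$, and $q<p$. For large $N$ we have a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Let first $p>2$. It is well known that $\ell_p(\ell_2)$ does not embed into $\ell_p\oplus\ell_2$ (see \cite{R1}, \cite{HOS}). So Theorem \ref{thm:main} excludes every non-Hilbertian subspace of $\ell_p\oplus\ell_2$, and in particular $\ell_p\oplus\ell_2$ and $X_p$. Theorem \ref{thm:sums} excludes $\ell_p(\ell_2)$ and $B_p$.

The case $p<2$ follows from the known fact (see \cite{BR}) that the dual of a reflexive almost transitive space is almost transitive. We recall the reason. The norm of a reflexive space has a point of Fr\'echet differentiability, and the orbit of this point is dense in the sphere, so the norm is uniformly smooth. The duality map $J$ is therefore a continuous map of the sphere onto the dual sphere, and $J(gx)=(g^{-1})^*J(x)$ for every isometry $g$.
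\end{proof}

\section{Concluding remarks}

\noindent 1. Theorem \ref{thm:main}(i) also excludes spaces which are very close to a Hilbert space. An example is the Orlicz sequence space $\ell_M$ with $M(t)=t^2|\log t|$ near $0$. It embeds into $L_p$ for every $1<p<2$ \cite{BD}, so $p(\ell_M)=2$, and it is not isomorphic to $\ell_2$. Hence it has no equivalent almost transitive norm.

\smallskip
\noindent 2. We do not know whether $\ell_r(\ell_2)$ can be replaced by $L_r$ in Theorem \ref{thm:main}. In particular, we do not know whether $\ell_2$ and $L_p$ are, up to isomorphism, the only infinite dimensional complemented subspaces of $L_p$ with an equivalent almost transitive norm.

\smallskip
\noindent 3. The Haar system is not unconditional in $L_1$. Our proof of Theorem \ref{thm:main} therefore gives no information on a single non-reflexive subspace of $L_1$ with an equivalent almost transitive norm.

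\smallskip
\noindent 4. Only almost transitivity was used, so these arguments cannot decide whether $L_p$ has an equivalent transitive norm. They reduce the isomorphic rotation problem for subspaces of $L_p$, $1<p<\infty$, to those subspaces which contain $\ell_r(\ell_2)$ for some $r\ne2$.

\end{document}
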